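\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\al}{\alpha}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ti}{\widetilde}
\newcommand{\far}{X_{\mathrm{far}}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_\infty}

\title[Minimum modulus: a short proof]{A short proof of the exponential law for \\ the minimum modulus of Gaussian polynomials}
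\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Yakir and Zeitouni that the rescaled minimum modulus of a Gaussian trigonometric polynomial is asymptotically exponential. A de la Vall\'ee Poussin kernel decouples one short arc from the distant part of the circle, and this yields a differential equation for the limiting law.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{\zeta_j\}$ be independent standard complex Gaussian variables, each with density $\pi^{-1}e^{-|z|^2}$ on $\bC$. For $n\ge1$ and $x\in\bT=\bR/2\pi\bZ$, put
\[
P(x)=P_n(x):=\frac{1}{\sqrt{2n+1}}\sum_{j=-n}^{n}\zeta_je^{ijx}.
\]
The law of $P$ is invariant under rotations of $\bT$, and its covariance is the normalized Dirichlet kernel
\begin{equation}\label{eq:r}
r_n(x):=\bE\big[P(0)\overline{P(x)}\big]=\frac1{2n+1}\sum_{j=-n}^n\cos(jx)=\frac{\sin\left((n+\frac12)x\right)}{(2n+1)\sin(x/2)}.
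\end{equation}
Our purpose is to give a simple proof of the following limit law for
\[
m_n:=\min_{x\in\bT}|P_n(x)|.
\]

\begin{theorem}[Yakir and Zeitouni \cite{YZ}]\label{thm:main}
Set $\lambda=2\sqrt{\pi/3}$. Then, for every $\tau>0$,
\[
\lim_{n\to\infty}\bP\left(m_n\ge\frac{\tau}{n}\right)=e^{-\lambda\tau}.
\]
\end{theorem}

\subsection{Background}
The question goes back to Littlewood \cite{littlewood}, who asked it for coefficients $\pm1$. The scale $1/n$ emerged from the work of Konyagin \cite{konyagin} and of Konyagin and Schlag \cite{KS}. To prove Theorem~\ref{thm:main}, Yakir and Zeitouni build a point process of near-minima and show that its limit points are invariant under independent Gaussian displacements. Following Biskup and Louidor \cite{BL}, they then appeal to a theorem of Liggett \cite{liggett} and to Choquet--Deny theory. Cook and Nguyen \cite{CN} passed to sub-Gaussian coefficients by a comparison which takes the Gaussian case as input.

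A second route to limit laws of this kind is the method of moments. It was carried out for the roots closest to the unit circle by Michelen and Sahasrabudhe \cite{MS}, and by Cook, Nguyen, Yakir and Zeitouni \cite{CNYZ}. It requires control of the polynomial and its derivative at $k$ points, for every $k$, including configurations in which the points cluster.

The proof below needs neither a classification of invariant point processes nor $k$-point estimates. It also needs no lower bound on $|P'|$ at near-minima, and its only two-point estimate concerns the pair of values $(P(x),P(y))$. Apart from basic properties of Gaussian vectors, we quote two classical facts: Bernstein's inequality and Helly's selection theorem. We treat the complex coefficients of Theorem~\ref{thm:main} only, and do not discuss the other coefficient laws of \cite{YZ,CN} or the full process of near-minima.

\subsection{Structure of the proof}
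Cut $\bT$ into $N\approx n^{7/4}$ equal arcs. By symmetry, the probability that $nm_n\in[\tau,\tau+d\tau)$ is $N$ times the probability that the rescaled minimum over the first arc lies in this range while no other arc does better. The first requirement has probability about $\lambda\,d\tau/N$. Nearby arcs rarely compete (Lemma~\ref{lem:sep}). If the distant arcs are nearly independent of the first one, then the second requirement contributes a factor $\bP(nm_n\ge\tau)$. The limiting tail $G$ should therefore solve $G'=-\lambda G$.

The difficulty lies in the independence. The usual regression $P=P(0)r_n+(P-P(0)r_n)$ does not provide it, because at macroscopic distances $r_n$ has size $1/n$, which is the size of $m_n$ itself. Moreover, $P$ is determined by its restriction to any arc; this is pointed out in \cite[Section 1.1]{CNYZ} as an obstacle to second moment methods. However, the slow decay of $r_n$ is caused only by the sharp cutoff at the frequencies $\pm n$. Smoothing the cutoff over about $\sqrt n$ frequencies makes the kernel $o(1/n)$ away from the origin, and costs a vanishing fraction of the variance. In this way we find two Gaussian coordinates that almost determine $(P(0),P'(0))$ and have a negligible effect on distant arcs (Lemma~\ref{lem:split}). This is the new step.

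The other ideas are borrowed. Linearization on short arcs comes from \cite{KS,YZ,CN}, and Lemma~\ref{lem:sep} plays the role of the separation lemma of \cite{YZ}. Computing the density of an extremum by fixing its location is standard for Gaussian processes \cite[Chapter 7]{AW}. Showing that one rare event hardly affects the others is the principle behind the Chen--Stein method \cite{chen,CX}, which Beliaev and Hegde \cite{BH} recently applied to high maxima of Gaussian fields.

\subsection{The area of a stadium}\label{sec:stadium}
Let $A,B\in\bC$ and $h,t>0$. The inequality
\[
\inf_{0\le x<h}|A+xB|<t
\]
says that $A$ belongs to the open $t$-neighborhood $D$ of the segment joining $0$ to $-hB$. This set is a rectangle with two half-discs attached, so
\begin{equation}\label{eq:stadium}
\area(D)=2th|B|+\pi t^2,\qquad D\subset\{z:|z|\le t+h|B|\}.
\end{equation}

\subsection*{Notation}
Throughout, $n$ is large and all asymptotics refer to $n\to\infty$. The relation $f\ll g$ means that $f\le Cg$ with $C$ independent of $n$. We identify $\bT$ with $(-\pi,\pi]$, and $\norm{\cdot}$ is the supremum norm on $\bT$.

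\section{Separation of near-minima}\label{sec:sep}
Set
\[
N:=\lceil n^{7/4}\rceil,\qquad h:=2\pi/N,\qquad \eta:=n^{-1/8}.
\]
The arcs $I_\al:=[\al h,(\al+1)h)$, $0\le\al<N$, partition $\bT$. We call $J:=\{\eta\le|x|\le\pi\}$ the far region, and write
\[
X:=nm_n,\qquad Z_\al:=n\inf_{I_\al}|P|,\qquad \far:=n\min_J|P|.
\]
Thus $X=\min_\al Z_\al\le\far$. We start with a standard bound of Salem--Zygmund type \cite{SZ}.

\begin{lemma}\label{lem:sup}
The event $\cG:=\{\norm{P'}\le n\log n,\ \norm{P''}\le n^2\log n\}$ satisfies $\bP(\cG^c)=o(1/N)$.
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Chapter X]{zygmund} states that $\norm{f'}\le n\norm{f}$ for every trigonometric polynomial $f$ of degree at most $n$. Hence $\cG$ holds whenever $\norm{P}\le\log n$. Since $\pi/7<1/2$, the same inequality shows that $\norm{P}$ is at most twice the maximum of $|P|$ over $7n$ equally spaced points. Each value of $P$ is a standard complex Gaussian, so $\bP(\cG^c)\le7n\,e^{-(\log n)^2/4}$.
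\end{proof}

Next, symmetry alone shows that the minimum is usually attained in the far region.

\begin{lemma}\label{lem:far}
We have $\bP(\far\ne X)=o(1)$.
\end{lemma}

\begin{proof}
If $\far\ne X$, then all minimizers of $|P|$ lie in $(-\eta,\eta)$. This arc has $\lfloor\pi/\eta\rfloor$ disjoint rotated copies, and the corresponding events are disjoint and equally likely.
\end{proof}

Finally, a small value in $I_0$ is rarely accompanied by another one nearby.

\begin{lemma}\label{lem:sep}
For every fixed $b>0$,
\[
\bP\Big(Z_0<b,\ \text{and } |P(y)|<b/n\text{ for some }y\in[-\eta,\eta]\setminus I_0\Big)=o(1/N).
\]
\end{lemma}

\begin{proof}
For $2/n\le u\le\pi$, formula \eqref{eq:r} gives $|r_n(u)|\le\pi/(2nu)\le\pi/4$. For $0<u\le2/n$ it gives $r_n(u)\ge0$, and since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$,
\[
1-r_n(u)^2\ge1-r_n(u)\ge\frac{2u^2}{\pi^2}\cdot\frac{n(n+1)}3.
\]
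The density of $(P(x),P(x+u))$ on $\bC^2$ is at most $\pi^{-2}(1-r_n(u)^2)^{-1}$. Therefore, uniformly in $x$, $\rho>0$ and $0<u\le\pi$,
\begin{equation}\label{eq:two}
\bP\big(|P(x)|\le\rho,\ |P(x+u)|\le\rho\big)\ll\rho^4\Big(1+\frac1{n^2u^2}\Big).
\end{equation}

Put $L:=\lceil n^2h\rceil$ and $d:=h/L$, so that $I_0=[0,Ld)$ and $\frac12n^{-2}\le d\le n^{-2}$. Put $\rho:=2(\log n)/n$. Rounding a point down to $d\bZ$ does not change whether it lies in $I_0$, and on $\cG$ it changes $P$ by at most $\rho/2$. So if $\cG$ and the event in the lemma both occur, there are integers $k\in[0,L)$ and $k'\notin[0,L)$ with
\[
|k-k'|\le2\eta/d,\qquad |P(kd)|\le\rho,\qquad|P(k'd)|\le\rho.
\]
At most $2\min(s,L)$ pairs $(k,k')$ have $|k-k'|=s$. By \eqref{eq:two} and a union bound, the probability that such integers exist is
\begin{align*}
\ll\rho^4\sum_{1\le s\le2\eta/d}\min(s,L)\Big(1+\frac{n^2}{s^2}\Big)
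&\ll\rho^4\Big(\frac{L\eta}{d}+n^2\log n\Big)\\
&\ll(\log n)^4\Big(h\eta+\frac{\log n}{n^2}\Big)=o(h).
\end{align*}
Lemma~\ref{lem:sup} takes care of $\cG^c$.
\end{proof}

\section{Decoupling and proof of Theorem \ref{thm:main}}\label{sec:dec}
For $\tau\in\bR$ let $G_n(\tau):=\bP(X\ge\tau)$. The theorem will follow from an approximate form of the equation $G'=-\lambda G$.

\begin{proposition}\label{prop:ode}
Fix $0\le a<b$ and $0<\delta<(b-a)/2$. Then
\begin{align}
G_n(a)-G_n(b)&\le\lambda(b-a+2\delta)\,G_n(a-2\delta)+o(1),\label{eq:upper}\\
G_n(a)-G_n(b)&\ge\lambda(b-a-2\delta)\,G_n(b+2\delta)-o(1).\label{eq:lower}
\end{align}
\end{proposition}

The proof rests on two lemmas. The first splits off the part of $P$ that governs the arc $I_0$. The second shows that, given the remainder, the probability of a small value in $I_0$ is essentially constant.

\begin{lemma}\label{lem:split}
One can write
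\[
P=\xi_0K_0+\xi_1K_1+S,
\]
where $\xi_0,\xi_1$ are standard complex Gaussians, $S$ is a centered random trigonometric polynomial, and $\xi_0,\xi_1,S$ are independent. The trigonometric polynomials $K_0,K_1$ are deterministic, and
\begin{enumerate}
\item[(i)] $K_0'(0)=K_1(0)=0$, \ $K_0(0)\to1$ \ and \ $|K_1'(0)|/n\to1/\sqrt3$;
\item[(ii)] $S(0)\to0$ and $S'(0)/n\to0$ in $L^2$;
\item[(iii)] $\max_J\big(|K_0|+|K_1|\big)\ll n^{-5/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor\sqrt n\rfloor$ and consider the de la Vall\'ee Poussin kernel
\[
V(x):=r_\ell(x)\sum_{|j|\le n-\ell}e^{ijx}=\frac{\sin\left((\ell+\frac12)x\right)\sin\left((n-\ell+\frac12)x\right)}{(2\ell+1)\sin^2(x/2)}.
\]
Multiplying out the product gives $V(x)=\sum_{|j|\le n}w_je^{ijx}$, where $w_j=w_{-j}\in[0,1]$, and $w_j=1$ for $|j|\le n-2\ell$. Consequently,
\begin{equation}\label{eq:weights}
\sum_jw_j\sim\sum_jw_j^2\sim2n,\qquad\sum_jj^2w_j\sim\sum_jj^2w_j^2\sim\frac{2n^3}3.
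\end{equation}
Let $u^0,u^1\in\bR^{2n+1}$ be the vectors $(w_j)_j$ and $(jw_j)_j$, normalized to have length one. They are orthogonal, since one is even in $j$ and the other is odd. For $k=0,1$ define
\[
\xi_k:=\sum_ju^k_j\zeta_j,\qquad K_k(x):=\frac1{\sqrt{2n+1}}\sum_ju^k_je^{ijx},
\]
and let $S:=P-\xi_0K_0-\xi_1K_1$. Then $S$ is a linear function of the projection of $(\zeta_j)_j$ onto the orthogonal complement of $u^0$ and $u^1$. This gives the asserted independence.

By \eqref{eq:weights},
\[
K_0=\frac{1+o(1)}{2n}\,V,\qquad K_1=-i\,\frac{\sqrt3+o(1)}{2n^2}\,V',
\]
where the $o(1)$ terms are real and do not depend on $x$. Since $V(0)\sim2n$, $V'(0)=0$ and $V''(0)\sim-2n^3/3$, we get (i). Comparing variances gives (ii):
\[
\bE|S(0)|^2=1-K_0(0)^2=o(1),\qquad\bE|S'(0)|^2=\frac{n(n+1)}3-|K_1'(0)|^2=o(n^2).
\]
For $x\in J$, the closed formula for $V$ yields
\[
|V(x)|\ll\frac1{\ell x^2},\qquad|V'(x)|\ll\frac n{\ell x^2}+\frac1{\ell|x|^3}\ll\frac n{\ell x^2}.
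\]
Hence $|K_0|+|K_1|\ll1/(n\ell\eta^2)\ll n^{-5/4}$ on $J$, which is (iii).
\end{proof}

We will replace $Z_0$ and $\far$ by
\[
\ti Z:=n\inf_{x\in I_0}|P(0)+xP'(0)|,\qquad\ti X:=n\min_J|S|.
\]

\begin{lemma}\label{lem:arc}
Fix $\tau\ge0$, and let $B_n$ be any events determined by $S$. Then
\[
N\,\bP\big(\{\ti Z<\tau\}\cap B_n\big)=\lambda\tau\,\bP(B_n)+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $\tau>0$. Condition on $S$ and $\xi_1$. This fixes $P'(0)=\xi_1K_1'(0)+S'(0)$, while $P(0)=\xi_0K_0(0)+S(0)$ has the conditional density
\[
p(z)=\frac1{\pi K_0(0)^2}\exp\Big(-\frac{|z-S(0)|^2}{K_0(0)^2}\Big).
\]
Let $D$ be the stadium of Section~\ref{sec:stadium} with $B=P'(0)$ and $t=\tau/n$, and let $\bar p$ be the average of $p$ over $D$. Then
\[
\bP\big(\ti Z<\tau\mid S,\xi_1\big)=\bar p\cdot\area(D).
\]
By \eqref{eq:stadium} and Lemma~\ref{lem:split},
\[
N\area(D)=\frac{4\pi\tau|P'(0)|}n+\frac{\pi\tau^2N}{n^2}=\frac{4\pi\tau}{\sqrt3}|\xi_1|+R_n,
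\]
where $R_n\to0$ in $L^2$. Both $S(0)$ and $\sup_{z\in D}|z|\le\tau/n+h|P'(0)|$ tend to $0$ in probability. Hence $\bar p\to1/\pi$ in probability, and also in $L^2$ because $\bar p\le1$. By the Cauchy--Schwarz inequality,
\[
\bE\Big|N\,\bP\big(\ti Z<\tau\mid S,\xi_1\big)-\frac{4\tau}{\sqrt3}|\xi_1|\Big|\longrightarrow0.
\]
Now integrate over $B_n$. The variable $\xi_1$ is independent of $B_n$ and $\bE|\xi_1|=\sqrt\pi/2$, so the constant is $\frac4{\sqrt3}\cdot\frac{\sqrt\pi}2=\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
On $\cG\cap\{|\xi_0|,|\xi_1|\le\log n\}$, Taylor's formula and Lemma~\ref{lem:split}(iii) give
\[
|Z_0-\ti Z|\le nh^2\norm{P''}\ll n^{-1/2}\log n,\qquad|\far-\ti X|\ll n^{-1/4}\log n.
\]
Thus, by Lemma~\ref{lem:sup} and the Gaussian tail bound,
\begin{equation}\label{eq:close}
|Z_0-\ti Z|<\delta\ \text{ and }\ |\far-\ti X|<\delta\quad\text{with probability }1-o(1/N).
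\end{equation}
In particular, by Lemma~\ref{lem:far}, $|X-\ti X|<\delta$ with probability $1-o(1)$.

If $a\le X<b$, then $a\le Z_\al<b$ for some $\al$. Using in turn rotation invariance, \eqref{eq:close} together with $\far\ge X$, and Lemma~\ref{lem:arc} at the levels $b+\delta$ and $\max(a-\delta,0)$, we obtain
\begin{align*}
G_n(a)-G_n(b)&\le N\,\bP\big(a\le Z_0<b,\ X\ge a\big)\\
&\le N\,\bP\big(a-\delta\le\ti Z<b+\delta,\ \ti X\ge a-\delta\big)+o(1)\\
&\le\lambda(b-a+2\delta)\,\bP\big(\ti X\ge a-\delta\big)+o(1).
\end{align*}
The last probability is at most $G_n(a-2\delta)+o(1)$, which proves \eqref{eq:upper}.

For the other direction, consider the $N$ events
\[
\big\{a\le Z_\al<b,\ \text{and }|P|\ge b/n\text{ on }\bT\setminus I_\al\big\}.
\]
They are disjoint and equally likely, and each implies $a\le X<b$. Using in turn Lemma~\ref{lem:sep}, \eqref{eq:close} and Lemma~\ref{lem:arc}, we obtain
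\begin{align*}
G_n(a)-G_n(b)&\ge N\,\bP\big(a\le Z_0<b,\ \far\ge b\big)-o(1)\\
&\ge N\,\bP\big(a+\delta\le\ti Z<b-\delta,\ \ti X\ge b+\delta\big)-o(1)\\
&\ge\lambda(b-a-2\delta)\,\bP\big(\ti X\ge b+\delta\big)-o(1).
\end{align*}
The last probability is at least $G_n(b+2\delta)-o(1)$, which proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $G_n:\bR\to[0,1]$ are non-increasing. By Helly's selection theorem, every subsequence has a further subsequence that converges at every point of $\bR$. It suffices to show that any such limit $G$ equals $e^{-\lambda\tau}$ for $\tau>0$.

Clearly $G=1$ on $(-\infty,0]$. Passing to the limit in \eqref{eq:upper}, using $G\le1$ and letting $\delta\to0$, we find that $0\le G(a)-G(b)\le\lambda(b-a)$ for $0\le a<b$. So $G$ is continuous on $\bR$. Passing to the limit in both \eqref{eq:upper} and \eqref{eq:lower} and letting $\delta\to0$ now gives
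\[
\lambda G(b)\le\frac{G(a)-G(b)}{b-a}\le\lambda G(a),\qquad0\le a<b.
\]
Hence $G'=-\lambda G$ on $(0,\infty)$. Since $G(0)=1$, we conclude that $G(\tau)=e^{-\lambda\tau}$.
\end{proof}

\end{document}
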